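# Muon diffusion in diluted paramagnets beyond the strong collision model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muon hopping rates in diluted paramagnets are extracted with models that redraw the surroundings of the muon at every hop. Here we treat the problem that these models approximate: a spin that precesses while it walks through a fixed random arrangement of fluctuating dipoles. We prove one formula that gives the loss of polarization, up to constant factors, for all concentrations, hopping rates, fluctuation rates and times. In the dilute limit we obtain the whole signal with a vanishing error. For fast fluctuations we give a way to bound and determine the hopping rate without assuming a field distribution. The extended Lorentzian Kubo-Toyabe model is shown to underestimate this rate by a factor that can be arbitrarily large.

## I. Introduction

A positive muon moves through a solid as a light isotope of hydrogen, and magnetic impurities make this motion visible to muon spin relaxation (μSR) [1,2]. The signal then depends on both the muon hopping rate $\nu_h$ and the fluctuation rate $\nu_f$ of the moments. Rodriguez, Pomjakushina and Amato [2] combined the two in the Extended Lorentzian Kubo-Toyabe (ELKT) model. They simulated it for fast fluctuations and summarized the outcome in fitted formulas.

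The ELKT model draws a new field width at each hop. As its authors note, it then shows no motional narrowing at large $\nu_h$. There is also a difficulty at small $\nu_h$: when the nearest ion is many lattice spacings away, one hop hardly changes the field. Later μSR work gave fast numerical solutions of the strong collision model [3], separated muon motion from ion motion [4,5], and included memory effects [6]. It does not follow the muon through a fixed diluted arrangement of moments.

Separate regimes of that problem are known from approximate or single-ion treatments. Immobile probes give a root exponential [7,8]. Diffusion towards centers with a prescribed $r^{-6}$ relaxation rate gives a rate proportional to $\nu_h^{3/4}$ [9,10], which is distinguished from the uncorrelated hopping mechanism in Ref. [11]. Strong static dipoles give a rate insensitive to diffusion [12]. We know of no treatment that controls the many-ion precession problem in these regimes and between them.

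Section II defines the model and derives an exact minimum principle. Section III proves the main result, Eq. (8), and Section IV solves the dilute limit. Section V shows how to obtain $\nu_h$ from data. Section VI compares the results with the ELKT model and states their limits.

## II. A model for muon diffusion among fixed, fluctuating moments

The muon hops on $\mathbb Z^3$ along each of the six unit vectors $\delta$ at rate $\nu_h/6$. Seen from the muon, cell $y$ contains an ion position at $d=y+\rho$, with a fixed $\rho\notin\mathbb Z^3$. The frozen occupations $n_y\in\{0,1\}$ are independent, with mean $c\in(0,1]$. The moments $m_y$ are independent unit vectors, each redrawn at rate $\nu_f$ from a distribution invariant under $m\to-m$. Ising and Heisenberg moments are both allowed. In zero applied field the precession vector is

$$
\omega=\sum_y n_yT_ym_y,\qquad T_y=\frac{\omega_0}{|d|^3}\Big(\frac{3dd^{\mathsf T}}{|d|^2}-1\Big). \tag{1}
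$$

We put $a=c\,\omega_0$. For small $c$ this is the Lorentzian width $a_L$ of Ref. [2], up to a geometrical factor.

The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $\rho$ and on the distribution of $m$. The symbol $\asymp$ means that it holds in both directions. With $r_y=1+|y|$,

$$
|T_y|\lesssim\omega_0r_y^{-3},\qquad |T_{y+\delta}-T_y|\lesssim\omega_0r_y^{-4}. \tag{2}
$$

We drop ions beyond a large distance $L$ from the muon, so that $\omega$ is bounded. No constant below depends on $L$. The signal converges as $L\to\infty$, because $\omega$ converges in mean square.

Consider vector functions $u$ of the environment $\{n_y,m_y\}$ seen from the muon. Write $\langle u\rangle$ for the average, $\langle u,v\rangle=\langle u\cdot v\rangle$ and $\|u\|^2=\langle u,u\rangle$. Let $\tau_\delta$ shift the environment, let $\Pi_y$ average over $m_y$, and let $\Pi$ average over all moments. Define

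$$
H=\frac{\nu_h}{6}\sum_\delta(1-\tau_\delta),\qquad F=\nu_f\sum_y(1-\Pi_y),\qquad Au=u\times\omega=\sum_yA_yu .
$$

The operators $H$, $F$ and $\Pi$ are symmetric and commute, and $A$ is antisymmetric. We have $0\le H\le2\nu_h$ and $\langle u,Hu\rangle=\frac{\nu_h}{12}\sum_\delta\|\tau_\delta u-u\|^2$. Also $F\ge\nu_f(1-\Pi)$, and $F=\nu_f$ on functions linear in the moments.

The environment is a stationary reversible Markov process. The mean spin $S(t)$, given the current environment, therefore obeys the stochastic Liouville equation [13]

$$
\dot S=-(H+F)S+AS,\qquad S(0)=e,\qquad P(t)=\langle e,S(t)\rangle . \tag{3}
$$

Here $e$ is the initial spin direction and $P$ is the signal. We define the memory function $\Gamma$ by

$$
\tilde P(s)=\int_0^\infty e^{-st}P(t)\,dt=\frac1{s+\Gamma(s)},\qquad s>0. \tag{4}
$$

Put $B=s+H+F$, $\|u\|_+^2=\langle u,Bu\rangle$ and $\|g\|_-^2=\langle g,B^{-1}g\rangle$, so that $|\langle g,u\rangle|\le\|g\|_-\|u\|_+$. Then, exactly,

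$$
\Gamma(s)=\min_{\langle e,u\rangle=1}\big\{\|u-e\|_+^2+\|Au\|_-^2\big\}. \tag{5}
$$

To see this, let $\theta$ reverse all moments. It commutes with $B$ and anticommutes with $A$. Split the solution of $(B-A)w=e$ into parts even and odd under $\theta$. Eliminating the odd part gives $\tilde P=\langle e,M^{-1}e\rangle$, with the positive operator $M=B+A^{\mathsf T}B^{-1}A$. Hence $1/\tilde P$ is the minimum of $\langle u,Mu\rangle$ under $\langle e,u\rangle=1$. Under this constraint $\|u\|_+^2=s+\|u-e\|_+^2$, which proves Eq. (5). This symmetrization is borrowed from the theory of convection-enhanced diffusion [14].

We also need to estimate $\|g\|_-$. Suppose $g$ depends only on the products $n_ym_y$, and let $g^y$ be $g$ with $n_y$ set to zero. If, for some $R\ge1$,

$$
\|g-g^y\|^2\le Q\,(1+r_y/R)^{-6}\quad\text{for all }y, \tag{6}
$$

then

$$
\|g-\langle g\rangle\|_-^2\lesssim\frac{QR^3}{s+\nu+\nu_h/R^2}. \tag{7}
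$$

One may always take $\nu=0$, and one may take $\nu=\nu_f$ if $\Pi g=0$.

The proof uses the discrete Hardy inequality [15]: for square summable $f$ on $\mathbb Z^3$,

$$
\sum_y\frac{f(y)^2}{r_y^2}\lesssim\sum_{y,\delta}\big(f(y+\delta)-f(y)\big)^2 .
$$

Expand a test function as $z=\sum_Jz_J$ over finite sets $J$ of cells. Here $z_J$ depends only on the cells in $J$ and averages to zero over each of them, so the terms are orthogonal [16]. Let $d_yz$ be the sum of the terms for which $y$ is the lexicographically last element of $J$, and put $f(y)=\|d_yz\|$.

The lexicographic order is translation invariant, so $\sum_y(f(y+\delta)-f(y))^2\le\|\tau_\delta z-z\|^2$. If $\Pi g=0$, we may replace $z$ by $(1-\Pi)z$, on which $F\ge\nu_f$. In either case Hardy's inequality gives

$$
\|z\|_+^2\gtrsim\sum_y\Big(s+\nu+\frac{\nu_h}{r_y^2}\Big)f(y)^2\ge\Big(s+\nu+\frac{\nu_h}{R^2}\Big)\sum_y\frac{f(y)^2}{(1+r_y/R)^2}.
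$$

Since $d_yg^y=0$, we have $|\langle g-\langle g\rangle,z\rangle|\le\sum_y\|g-g^y\|f(y)$. The Cauchy-Schwarz inequality and $\sum_y(1+r_y/R)^{-4}\lesssim R^3$ now give Eq. (7).

## III. Relaxation at all concentrations and rates

Let $D(t)=1-t^{-1}\int_0^tP(t')\,dt'$ be the mean loss of polarization in a time window $t$. Our main result is that, for all $0<c\le1$, $\nu_h\ge0$, $\nu_f\ge0$ and $t>0$,

$$
\boxed{\,D(t)\asymp\min\left\{1,\ \ at,\ \ a\sqrt{\frac t{\nu_f}}+at\Big(\frac{\nu_h^3}{\omega_0^2\nu_f}\Big)^{1/4},\ \ \frac{a\,\omega_0t^2}{1+(\nu_f+\nu_h)t}\right\}.} \tag{8}
$$

The third entry is omitted if $\nu_f=0$. The proof rests on two bounds involving a radius $R$. Define

$$
X(R)=sR^3+\nu_hR,\qquad Y(R)=\frac{\omega_0^2}{X(R)+\nu_fR^3}.
$$

$X$ measures the loss caused by depolarizing the muon within a distance $R$ of an ion, and $Y$ the loss caused by the field outside. We will show that, for a small constant $\kappa>0$,

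$$
\Gamma\lesssim cY(1),\qquad \Gamma\lesssim c\,[X(R)+Y(R)]\quad(1\le R\le\kappa c^{-1/3}), \tag{9}
$$

$$
\Gamma\gtrsim c\min\{X(R),Y(R)\}\quad(1\le R\le c^{-1/3}). \tag{10}
$$

**A cutoff function.** Put $N=cR^3$ and $\omega_R=\omega_0/R^3$, and suppose $N\lesssim1$. Every fixed positive integer moment of the number of ions with $r_y\le5R$ is then $\lesssim N$. Let $\psi(x)$ equal $1$ for $x\le1$, $2-x$ on $[1,2]$, and $0$ beyond. Define

$$
\varphi=\prod_y\big[1-n_y\psi(r_y/R)\big].
$$

Then $0\le\varphi\le1$ and $\langle1-\varphi\rangle\lesssim N$. We fix $\kappa$ so that $\langle\varphi\rangle\ge\frac12$ for $R\le\kappa c^{-1/3}$. The difference $|\tau_\delta\varphi-\varphi|$ is at most $1/R$ times the number of ions with $r_y\le3R$.

Moreover $\varphi\omega=\varphi\omega'$, where $\omega'$ is the field of the ions with $r_y>R$. The terms of $\omega'$ are independent and symmetric, so $\langle|\omega'|^4\rangle\lesssim\omega_R^4$. This remains true when any one ion is removed.

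**The upper bounds.** Take $u=\varphi e/\langle\varphi\rangle$ in Eq. (5). The estimates above give

$$
\|u-e\|_+^2\lesssim N(s+\nu_h/R^2)=cX .
$$

The function $g=\varphi\,e\times\omega'=\langle\varphi\rangle Au$ satisfies $\Pi g=0$. For $r_y\ge2R$ we have $g-g^y=\varphi A_ye$. For $r_y<2R$ we have $|g-g^y|\lesssim n_y(\omega_R+|(\omega')^y|)$, where the two factors are independent. So Eq. (6) holds with $Q\lesssim c\,\omega_R^2$, and Eq. (7) gives $\|Au\|_-^2\lesssim cY$.

This proves the second bound in Eq. (9). The choice $u=e$, with $R=1$ in Eq. (7), proves the first.

**The lower bound.** Let $u$ be the minimizer in Eq. (5), and put $\bar u=\langle u\rangle$ and $e'=\bar u/|\bar u|$. Then $|\bar u|\ge1$, and both $\|u-\bar u\|_+^2$ and $\|Au\|_-^2$ are at most $\Gamma$. With $\chi(x)=\max(0,1-|x-3|)$, define

$$
b=\sum_y\chi(r_y/R)\,A_ye',\qquad v=\varphi b .
$$

The factors $\varphi$ and $b$ depend on disjoint sets of cells. Averaging over the moments gives

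$$
\langle A\bar u,v\rangle=|\bar u|\,\langle\varphi\rangle\,c\sum_y\chi(r_y/R)\big\langle|e'\times T_ym|^2\big\rangle .
$$

Multiplied by $R^3/\omega_0^2$, the last sum is a Riemann sum. It converges as $R\to\infty$ to a quadratic form in $e'$. This form is positive definite, because the field of a dipole is not everywhere parallel to one direction. So there is a constant $R_0\ge1$ such that, for $R_0\le R\le\kappa c^{-1/3}$,

$$
\langle A\bar u,v\rangle\gtrsim N\omega_R^2 . \tag{11}
$$

Next, $Fv=\nu_fv$ and $\|v\|^2\lesssim N\omega_R^2$. Write

$$
\tau_\delta v-v=(\tau_\delta\varphi)(\tau_\delta b-b)+(\tau_\delta\varphi-\varphi)b .
$$

By Eq. (2), the first term has squared norm $\lesssim N\omega_R^2/R^2$. So does the second, because $\Pi|b|^2$ is $\lesssim\omega_R^2$ times the number of ions with $r_y\le4R$. Hence

$$
\|v\|_+^2\lesssim N\omega_R^2\,(s+\nu_f+\nu_h/R^2)=N\omega_R^4R^3/Y . \tag{12}
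$$

Now let $g=Av=\varphi\,b\times\omega'$. For $r_y\ge4R$ we have $g-g^y=\varphi A_yb$. For $r_y<4R$,

$$
|g-g^y|\lesssim n_y\big(\omega_R+|b^y|\big)\big(\omega_R+|(\omega')^y|\big).
$$

The fourth moment bound for $\omega'$ holds for $b$ as well. So Eq. (6) holds with $Q\lesssim c\,\omega_R^4$, and Eq. (7) with $\nu=0$ gives

$$
\|g-\langle g\rangle\|_-^2\lesssim N\omega_R^4R^3/X . \tag{13}
$$

The antisymmetry of $A$ gives $\langle A\bar u,v\rangle=\langle Au,v\rangle+\langle u-\bar u,g-\langle g\rangle\rangle$. Inserting Eqs. (11)–(13),

$$
N\omega_R^2\lesssim\big(\Gamma N\omega_R^4R^3\big)^{1/2}\big(Y^{-1/2}+X^{-1/2}\big).
$$

This is Eq. (10) for $R_0\le R\le\kappa c^{-1/3}$.

At $R=R_0$ the same argument works for every $c$ with $\varphi=1$ and $\omega'=\omega$, since then $N\lesssim1$ and all $|T_y|\lesssim\omega_R$. Any $R\in[1,c^{-1/3}]$ is within a bounded factor of a radius now covered, and $X$ and $Y$ change by bounded factors between the two. This completes the proof of Eq. (10).

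**Choice of the radius.** $X$ increases from zero and $Y$ decreases, so they cross at a single radius $R_*$. Put $G=c\min\{X(R_*),Y(1)\}$. It equals $cY(1)$ if $R_*\le1$, and $cX(R_*)$ otherwise. We claim that

$$
\min\{1,\Gamma/s\}\asymp\min\{1,G/s\}. \tag{14}
$$

For the upper bound, Eq. (9) gives $\Gamma\lesssim G$ unless $R_*>\max(1,\kappa c^{-1/3})$. In that case $G\ge csR_*^3\ge\kappa^3s$ and there is nothing to prove.

For the lower bound, use Eq. (10) at the point of $[1,c^{-1/3}]$ nearest to $R_*$. This gives $\Gamma\gtrsim G$ if $R_*\le c^{-1/3}$, and $\Gamma\gtrsim s$ otherwise.

The equation for $R_*$ is $X^2+X\nu_fR^3=\omega_0^2$. Thus $R_*$ is comparable to the smaller of the two radii at which one term alone equals $\omega_0^2$. The first has $X=\omega_0$. The second has $X=\omega_0^2/(\nu_fR^3)$, with

$$
R\asymp\min\big\{(\omega_0^2/s\nu_f)^{1/6},\ (\omega_0^2/\nu_h\nu_f)^{1/4}\big\}.
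$$

Therefore

$$
G\asymp\min\left\{a,\ \ a\sqrt{\frac s{\nu_f}}+a\Big(\frac{\nu_h^3}{\omega_0^2\nu_f}\Big)^{1/4},\ \ \frac{a\,\omega_0}{s+\nu_f+\nu_h}\right\}. \tag{15}
$$

**Return to the time domain.** Since $H+F\ge0$ and $A$ is antisymmetric, $\operatorname{Re}\tilde P(s)\ge0$ for $\operatorname{Re}s>0$. By Bochner's theorem, $P(t)=\int\cos(pt)\,d\mu(p)$ for a probability measure $\mu$. Using $1-\sin x/x\asymp x^2/(1+x^2)$, we find at $s=1/t$

$$
D(t)\asymp\int\frac{p^2\,d\mu(p)}{s^2+p^2}=1-s\tilde P(s)=\frac{\Gamma}{s+\Gamma}\asymp\min\{1,\Gamma/s\}.
$$

Together with Eqs. (14) and (15), this proves Eq. (8).

Let $1/\lambda$ be the time at which $D$ first reaches a fixed, sufficiently small value. Equation (8) gives, with constants that also depend on this value,

$$
\lambda\asymp\min\left\{a,\ \ \frac{a^2}{\nu_f}+a\Big(\frac{\nu_h^3}{\omega_0^2\nu_f}\Big)^{1/4},\ \ \frac{a\,\omega_0}{\nu_f+\nu_h}\right\}. \tag{16}
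$$

For $a\ll\nu_f\ll\omega_0$ there are four regimes:

| Hopping rate $\nu_h$ | Relaxation rate $\lambda$ |
|---|---|
| below $c^{-2/3}a^2/\nu_f$ | $a^2/\nu_f$ |
| from there to $(\omega_0^2\nu_f)^{1/3}$ | $a\,(\nu_h^3/\omega_0^2\nu_f)^{1/4}$ |
| from there to $\omega_0$ | $a$ |
| above $\omega_0$ | $a\,\omega_0/\nu_h$ |

## IV. The signal in the dilute limit

As $c\to0$ the constant can be identified too. Fix $\omega_0$, $\nu_h>0$ and $\nu_f\ge0$. In this section the constants in $O(\cdot)$ may depend on them. We assume that $e$ lies along a rotation axis of the model, so that averaged vectors are parallel to $e$.

Consider a single ion. Its functions $w(y,m)$ have the norm $\|w\|_o^2=\sum_y\langle|w(y,m)|^2\rangle$. Define

$$
B_ow=sw+\frac{\nu_h}6\sum_\delta\big[w(y,m)-w(y+\delta,m)\big]+\nu_f(w-\bar w),\qquad A_ow=w\times T_ym,
$$

where $\bar w$ is the average over $m$. Let $w$ solve the linear problem

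$$
(B_o-A_o)w=A_oe,\qquad\text{and put}\quad\Lambda(s)=\langle A_oe,w\rangle_o . \tag{17}
$$

We will show that $\Lambda=\lim_{s\to0}\Lambda(s)$ exists and is positive, and that

$$
\sup_{t\ge0}\big|P(t)-e^{-c\Lambda t}\big|=O\big(c^{1/4}\ln(1/c)\big). \tag{18}
$$

No assumption of weak coupling or fast fluctuation is made.

**One ion.** Equation (17) gives $\langle w,B_ow\rangle_o=\Lambda(s)$. Hardy's inequality then yields

$$
\sum_y\frac{\langle|w|^2\rangle}{r_y^2}=O(\Lambda(s)),\qquad\Lambda(s)=O\big(\Lambda(s)^{1/2}\big),
$$

so both quantities are bounded.

Write $w=B_o^{-1}j$ with $j=A_oe+A_ow$. The part of $A_oe$ with $r_y>s^{-1/2}$ has norm $O(s^{3/4})$, and so contributes $O(s^{-1/4})$ to $\|w\|_o$. For the rest of $j$, the sum over $y$ of the root mean squares is $O(\ln(1/s))$, by Eq. (2) and the bound just found. A unit source on one site contributes at most a constant times $[\int d^3k\,(s+\nu_hk^2)^{-2}]^{1/2}=O(s^{-1/4})$. Hence

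$$
\|w\|_o=O\big(s^{-1/4}\ln(1/s)\big). \tag{19}
$$

Differentiating Eq. (17) gives $d\Lambda/ds=\langle\theta w,w\rangle_o$. So the limit exists, and $\Lambda(s)-\Lambda=O(s^{1/2}\ln^2(1/s))$. If $\Lambda$ were zero, $w$ would tend to zero at every site. Equation (17) would then force $A_oe=0$, which is false.

**Many ions.** Put $U=\sum_yU_y$, with $U_y=n_yw(y,m_y)-c\,\bar w(y)$. Then $\langle U\rangle=0$ and $\|U\|^2\le c\|w\|_o^2$. Using Eq. (17) and $\sum_y\overline{A_ow}=-\Lambda(s)e$, we find

$$
(B-A)(e+U)=(s+\lambda_s)e-E,\qquad\lambda_s=c\Lambda(s), \tag{20}
$$

$$
E=\sum_{y\ne y'}A_yU_{y'}-c\sum_yA_y\bar w(y).
$$

By Eq. (7) with $R=1$, the last term of $E$ has $\|\cdot\|_-=O(c^{3/2}\|w\|_o)$.

For the first term, take a test function $z$ and put $f(y)^2=\sum_{y'}\|z_{\{y,y'\}}\|^2$. Then $\sum_y(f(y+\delta)-f(y))^2\le2\|\tau_\delta z-z\|^2$. The function $A_yU_{y'}$ overlaps only with $z_{\{y,y'\}}$. The Cauchy-Schwarz and Hardy inequalities give

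$$
\Big|\sum_{y\ne y'}\langle A_yU_{y'},z\rangle\Big|\lesssim\sqrt c\,\omega_0\|U\|\sum_yr_y^{-3}f(y)=O\big(\sqrt c\,\|U\|\,\|z\|_+\big).
$$

Thus $\|E\|_-=O(c\|w\|_o)$.

Now let $Z(t)=\langle e+\theta U,S(t)\rangle$. Applying $\theta$ to Eq. (20) and using Eq. (3),

$$
\dot Z=-\lambda_sZ+(s+\lambda_s)\langle\theta U,S\rangle+\langle\theta E,S\rangle,\qquad Z(0)=1 .
$$

Equation (3) also gives $\|S\|\le1$ and $\int_0^\infty\langle S,(H+F)S\rangle\,dt\le\frac12$. Integrating the equation for $Z$ and using $|Z-P|\le\|U\|$, we obtain

$$
\big|P(t)-e^{-\lambda_st}\big|\le\Big(2+\frac s{\lambda_s}\Big)\|U\|+\Big(\frac{\sqrt s}{\lambda_s}+\frac1{2\sqrt{\lambda_s}}\Big)\|E\|_- .
$$

At fixed $s$ the solution of Eq. (17) converges as $L\to\infty$, so the cutoff can be removed. Choose $s=c\nu_h$. By Eq. (19), both terms are $O(c^{1/4}\ln(1/c))$. Replacing $\Lambda(s)$ by $\Lambda$ costs less than this, which proves Eq. (18).

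Finally, put $t=x/c$ in Eq. (8), and let $c\to0$ and then $x\to0$. This shows that $c\Lambda$ is given by Eq. (16) with the term $a^2/\nu_f$ left out.

## V. Measuring the muon hopping rate

We now turn to fast fluctuations, the case used for data analysis in Ref. [2]. Let $0<c<1$ and $\nu_f>0$. Define the local relaxation matrix

$$
V=\Pi(A^{\mathsf T}A)/\nu_f=\sum_yn_yV_y .
$$

The signal $P_V(t)=\langle e,e^{-t(H+V)}e\rangle$ has the memory function

$$
\Gamma_V(s)=\min_{\langle e,u\rangle=1}\big\{s\|u-e\|^2+\langle u,Hu\rangle+\langle u,Vu\rangle\big\}, \tag{21}
$$

where $u$ depends only on the occupations. It approximates the true one with an explicit error:

$$
\frac{\Gamma_V}{1+\varepsilon}\le\Gamma\le\Gamma_V,\qquad\varepsilon=\frac{s+2\nu_h}{\nu_f}+\frac{3\Omega^2}{\nu_f^2},\qquad\Omega^2=\sum_y|T_y|^2, \tag{22}
$$

with $|T_y|$ the operator norm.

The upper bound follows by restricting Eq. (5) to $u=\Pi u$, for which $\|Au\|_-^2\le\|Au\|^2/\nu_f=\langle u,Vu\rangle$.

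For the lower bound, write $u=u_0+u_1$ with $u_0=\Pi u$. Put $q=\langle u_0,Vu_0\rangle$, $k=1/(1+\varepsilon)$ and $v=kAu_0/\nu_f$. We use $\|Au\|_-^2\ge2\langle Au,v\rangle-\|v\|_+^2$, together with

$$
2\langle Au_0,v\rangle=2kq,\qquad\|v\|_+^2\le k^2q\Big(1+\frac{s+2\nu_h}{\nu_f}\Big),
$$

$$
\|u_1\|_+^2+2\langle Au_1,v\rangle\ge-\frac{\|Av\|^2}{\nu_f}\ge-\frac{3k^2q\,\Omega^2}{\nu_f^2}.
$$

The last step uses $\Pi(|\omega|^2|Au_0|^2)\le3\Omega^2\,\Pi|Au_0|^2$. This holds because only terms with paired ion indices survive the average, and each of the three pairings contributes at most $\Omega^2\,\Pi|Au_0|^2$. Adding up, the functional in Eq. (5) is at least $\|u_0-e\|_+^2+kq\ge k\Gamma_V$.

**The apparent hopping rate.** Let $\Gamma_0$ be $\Gamma_V$ for an immobile muon, with the same $V$. Define $\nu_{\rm app}(s)$ as the horizontal shift between the two curves:

$$
\Gamma_V(s)=\Gamma_0\big(s+\nu_{\rm app}(s)\big). \tag{23}
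$$

The curve $\Gamma_0$ can be taken from a colder run in which the muon is immobile and $\varepsilon$ is still small, provided that cooling changes $V$ only by an overall factor. Multiplying $V$ by $\eta$ turns $\Gamma_0(s)$ into $\eta\Gamma_0(s/\eta)$. The factor $\eta$ is the ratio of the initial slopes $\langle e,Ve\rangle$ of $P_V$, and these do not depend on hopping. No field distribution has to be assumed.

The shift has three properties.

*(i) It detects hopping and bounds its rate.* It vanishes if $\nu_h=0$, and otherwise

$$
0<\nu_{\rm app}(s)\le2\nu_h . \tag{24}
$$

Indeed, $0\le\langle u,Hu\rangle\le2\nu_h\|u-e\|^2$ gives $\Gamma_0(s)\le\Gamma_V(s)\le\Gamma_0(s+2\nu_h)$.

The minimizer for $\Gamma_0$ is proportional to $(s+V)^{-1}e$. It is not constant, because $Vu$ is random for every constant $u\ne0$. So $\Gamma_0$ is strictly increasing and Eq. (23) has a unique solution. The equality $\Gamma_V(s)=\Gamma_0(s)$ would require this minimizer to satisfy $Hu=0$. For $\nu_h>0$ that makes it shift invariant, hence constant, which is excluded.

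The upper bound uses only that the hopping rates are symmetric, with total escape rate at most $\nu_h$. It therefore holds for any lattice, any arrangement of ions and any $V\ge0$.

*(ii) For isotropic local fields, $\nu_{\rm app}\le\nu_h$.* Suppose, as in Ref. [2], that each $V_y$ is replaced by a nonnegative scalar. Use in Eq. (21) the trial function $u\propto(s+\nu_h+V)^{-1}e$, whose magnitude decreases in every $n_y$.

Harris' inequality [17] states that two decreasing functions of independent variables have nonnegative covariance. So $\langle u-e,\tau_\delta u-e\rangle\ge0$, and $\langle u,Hu\rangle\le\nu_h\|u-e\|^2$. Hence $\Gamma_V(s)\le\Gamma_0(s+\nu_h)$.

*(iii) Its short-time limit determines $\nu_h$.* For $e$ along a rotation axis,

$$
\lim_{s\to\infty}\nu_{\rm app}(s)=K\nu_h,\qquad K=\frac{\sum_{y,\delta}|V_{y+\delta}e-V_ye|^2}{12\sum_y|V_ye|^2}. \tag{25}
$$

The lattice sum $K$ is independent of $c$, $\omega_0$ and $\nu_f$.

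To derive this, expand $\tilde P_V$ in powers of $1/s$. Since $He=0$, hopping first enters in the third moment, and

$$
\Gamma_V-\Gamma_0=\frac{\langle Ve,HVe\rangle}{s^2}+O(s^{-3}),\qquad\Gamma_0'=\frac{\|Ve\|^2-\langle e,Ve\rangle^2}{s^2}+O(s^{-3}).
$$

The limit is the ratio of the two numerators. Each is $c(1-c)$ times a lattice sum, and their ratio is $K\nu_h$.

## VI. Comments

In the narrowing limit the ELKT model is Eq. (21) with a scalar $V$ and with $\langle u,Hu\rangle$ replaced by $\nu_h\|u-e\|^2$. It is thus the equality case of property (ii). Its static signal is $\exp(-\sqrt{4a_L^2t/\nu_f})$, and the usual strong collision formula [11,18] gives

$$
\tilde P_{\rm ELKT}(s)=\frac{\Phi(s+\nu_h)}{1-\nu_h\Phi(s+\nu_h)},\qquad\Phi(z)=\frac{1-\sqrt\pi\,xe^{x^2}\operatorname{erfc}x}{z},\qquad x=\frac{a_L}{\sqrt{\nu_fz}} .
$$

This can replace the fitted formulas of Ref. [2] for $\nu_h\ll\nu_f$. The parameter it returns, however, is an apparent rate.

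The difference is largest in dilute samples, for which the ELKT model was designed. In that model hopping speeds up the relaxation once $\nu_h\gtrsim a^2/\nu_f$. By Eq. (16), the true threshold is higher by a factor of order $c^{-2/3}$.

Now let $c\to0$ with $\nu_h\le\nu_f$ and $\nu_h\nu_f\le\omega_0^2$. The formula above, with a fitted hopping rate $\nu_{\rm fit}$, gives an exponential of rate $a_L(\pi\nu_{\rm fit}/\nu_f)^{1/2}$. Equating this to $c\Lambda$ yields

$$
\frac{\nu_{\rm fit}}{\nu_h}\asymp\frac{\sqrt{\nu_h\nu_f}}{\omega_0},
$$

which can be arbitrarily small. If the two rates have activation energies $E_h$ and $E_f$, a fit over a wide range in this regime returns $(3E_h+E_f)/2$ instead of $E_h$. At the other extreme, Eq. (16) contains the motional narrowing that the ELKT model lacks, with no cutoff imposed on the field distribution.

Reference [2] attributed the rise of the stretching exponent $\beta$ in $\mathrm{Dy_{0.4}Y_{1.6}Ti_2O_7}$ to muon diffusion. Equation (8) suggests a competing effect. For an immobile muon and $\nu_f\gg\omega_0$, the loss is linear in $t$ from $1/\nu_f$ to $\nu_f/\omega_0^2$, and grows as a square root only later. The linear part accounts for a loss of order $c$, which is appreciable at $c=0.2$. It fills more of a fixed time window as $\nu_f$ grows, and so it can raise a fitted $\beta$. We have not reanalyzed those data and do not claim that diffusion is absent. Under the conditions stated in Section V, Eq. (23) separates the two effects.

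Our results have limits:

- The constants in Eq. (8) are not evaluated, and the formula does not describe the tail left after most of the polarization is lost.
- Equation (18) requires the numerical solution of one linear problem, and its error constant is not uniform in the rates.
- Equation (25) needs a small $\varepsilon$ and good early-time data.
- The model has a cubic lattice, independent moments, zero applied field and no muon trapping.

## VII. Conclusions

We have obtained the depolarization of a muon diffusing among diluted fluctuating dipoles, keeping both the precession of its spin and the correlation between the sites it visits. Equation (8) holds, up to constant factors, at every concentration and for all rates, and Eq. (18) gives the asymptotically exact signal in the dilute limit. The ELKT model misplaces the onset of diffusion effects by a factor of order $c^{-2/3}$ and misses the narrowing at fast hopping. For fast fluctuations, the shift between two memory functions bounds the hopping rate from below and determines it at short times, without an assumed field distribution.

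## References

1. J. A. Brown *et al.*, Phys. Rev. Lett. **47**, 261 (1981).
2. J. Rodriguez, E. Pomjakushina and A. Amato, arXiv:1112.1618.
3. G. Allodi and R. De Renzi, arXiv:1404.1216.
4. T. U. Ito and R. Kadono, arXiv:2310.19281.
5. M. Hiraishi *et al.*, arXiv:2603.00852.
6. E. F. Arguelles and O. Sugino, arXiv:2603.23137.
7. Y. J. Uemura *et al.*, Phys. Rev. B **31**, 546 (1985).
8. F. Scheffler and P. Maass, arXiv:cond-mat/0110553.
9. P. G. de Gennes, J. Phys. Chem. Solids **7**, 345 (1958).
10. M. Yokota and O. Tanimoto, J. Phys. Soc. Jpn. **22**, 779 (1967).
11. A. I. Burshtein, Usp. Fiz. Nauk **143**, 553 (1984).
12. R. J. S. Brown, Phys. Rev. **121**, 1379 (1961); D. A. Yablonskiy and E. M. Haacke, Magn. Reson. Med. **32**, 749 (1994).
13. R. Kubo, J. Phys. Soc. Jpn. **9**, 935 (1954).
14. A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994).
15. M. Keller, Y. Pinchover and F. Pogorzelski, Commun. Math. Phys. **358**, 767 (2018).
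16. B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).
17. T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
18. R. S. Hayano *et al.*, Phys. Rev. B **20**, 850 (1979).
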